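\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cY}{\overline{\mathcal{Y}}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\cox}{\mathsf{c}}
\newcommand{\Fr}{\mathsf{Fr}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\IH}{\mathrm{IH}}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
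\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title[Lusztig varieties in types $B$ and $C$]{Lusztig varieties in types $B$ and $C$: positivity on the Siegel cells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Brosnan, Hong and Lee have conjectured an analogue of Haiman's conjecture in types $B$ and $C$: the intersection cohomology of a regular semisimple Lusztig variety should expand in products $h_\lambda(X)h_\mu(Y)$ with nonnegative, unimodal coefficients. We prove several cases in every rank. Using hyperbolic localization, we prove positivity of the total character, and graded positivity of all coefficients but one, on all two-sided cells below the longest element of the Siegel Levi subgroup. We prove graded positivity for all Schubert varieties pulled back from the Lagrangian Grassmannian. We prove the full conjecture for the longest elements of Siegel double cosets, by a closed formula, and for Coxeter elements. The general conjecture is not proved here.
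\end{abstract}

\maketitle

\section{Introduction}

\subsection{}

Let $G$ be a complex connected reductive group with flag variety $\cB$ and Weyl group $W$. An element $z \in W$ and a regular semisimple element $s \in G$ determine the \emph{Lusztig variety}
\[
\cY_z \ := \ \{ B \in \cB \mid \pos(B,sB) \leq z \},
\]
where $\pos$ denotes relative position. Monodromy in $s$ makes $\IH^\bullet(\cY_z)$ a graded representation of $W$, see \cite{an}. For $G=\mathrm{GL}_n$, Haiman's conjecture \cite{ha} predicts that its Frobenius characteristic is a combination of complete symmetric functions $h_\lambda$ whose coefficients are nonnegative and unimodal. This contains the Stanley--Stembridge conjecture, proved by Hikita \cite{hi}. Haiman's conjecture has been checked for $n \leq 10$ in \cite{mc2}, and the coefficients of hook shape are treated in \cite{mc1,hk}.

In types $B_n$ and $C_n$ the Frobenius characteristic is a symmetric function in two alphabets $X$ and $Y$, and one expands it in the products $h_\lambda(X)h_\mu(Y)$. This leads to two questions.
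\begin{enumerate}
\item Are the coefficients of $\IH^\bullet(\cY_z)$ nonnegative?
\item Are they unimodal?
\end{enumerate}
The analogue of (1) for Hessenberg varieties was raised by Lesnevich, see \cite[\S 1]{bhl}. Brosnan, Hong and Lee \cite{bhl} conjecture that both answers are affirmative, for Hessenberg varieties as well as for Lusztig varieties. They support this by computations, which for Hessenberg varieties reach rank $10$. (A different extension of Haiman's conjecture is proposed by Trinh \cite{tr}; we do not consider it.)

\subsection{}

We begin with question (1). Let $w_I$ be the longest element of the subgroup $S_n \subset W$, and let $\cJ \subset W$ be the union of the two-sided cells which lie below $w_I$. We call these the \emph{Siegel cells}. They contain every element which has a reduced factorization $x w_I y$, and they have at least $\binom{2n}{n}$ elements in all.

For $z \in \cJ$ we prove that every coefficient is nonnegative at $q=1$, and that every coefficient other than that of $h_n(X)$ is nonnegative degree by degree (Theorem \ref{thm:cells}). The coefficients which cause difficulty are those of $h_a(X)h_b(X)$, since each is a difference of two multiplicities. We show that on $\cJ$ this difference is computed on a Levi subgroup of type
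\[
C_2 \times (\mathrm{GL}_2)^{b-1} \times \mathrm{GL}_{a-b}.
\]
Positivity can be checked on each factor, and it passes to $G$ because hyperbolic localization preserves purity. No knowledge of the Kazhdan--Lusztig polynomials of $z$ is needed. McNulty \cite{mc1} uses hyperbolic localization in a similar way, in type $A$ and at $q=1$, to multiply positive immanants.

\subsection{}

We answer question (2) for two families. The first consists of the longest elements $z_0,\dots,z_n$ of the double cosets in $S_n \backslash W / S_n$. For $2 \leq d \leq n-1$ the Schubert variety of $z_d$ is not rationally smooth. We compute $\IH^\bullet(\cY_{z_d})$ in closed form, and deduce the full conjecture for these elements (Theorem \ref{thm:lagrangian}). The formula also gives graded positivity whenever the Schubert variety of $z$ is pulled back from the Lagrangian Grassmannian.

The second family consists of the products of distinct simple reflections (Theorem \ref{thm:coxeter}). It includes the Coxeter elements, for which the character is that of the toric variety of Weyl chambers. This character was computed by Dolgachev--Lunts \cite{dl} and Stembridge \cite{st}, and positivity is visible in their formula. We rewrite the formula so that unimodality is visible too. This proves the Hessenberg form of the conjecture, in all ranks, for the Hessenberg space spanned by a Borel subalgebra and the negative simple root spaces.

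\subsection{}

These results fall short of the whole conjecture, which contains Haiman's conjecture as the case $z \in S_n$. Even for a general $z \in \cJ$ we do not prove unimodality, nor graded positivity of the coefficient of $h_n(X)$. On the other hand, we know of no earlier result on this conjecture which holds in all ranks and applies to rationally singular Schubert varieties outside type $A$.

\subsection{Contents of the paper}

Section \ref{sect:statements} contains the precise statements. Section \ref{sect:restriction} collects the facts on Levi subgroups that we need. Theorems \ref{thm:cells}, \ref{thm:lagrangian} and \ref{thm:coxeter} are proved in Sections \ref{sect:cells}, \ref{sect:lagrangian} and \ref{sect:coxeter} respectively. Section \ref{sect:example} lists the formulas for the elements $z_d$ in rank $3$.

\subsection{Conventions}

We put $\cA=\Z[v^{\pm1}]$, $\cA_+=\N[v^{\pm1}]$ and $q=v^2$. For $r \in \Z$ we write $[r]=(v^r-v^{-r})/(v-v^{-1})$, and for $r \geq 0$ we write $[r]!=[1][2]\cdots[r]$. We denote by $\cL \subset \cA_+$ the set of $\N$-linear combinations of the $[r]$ with $r \geq 1$. By the Clebsch--Gordan rule, $\cL$ is closed under products. A Laurent polynomial whose exponents all have the same parity lies in $\cL$ if and only if its coefficients are nonnegative, symmetric and unimodal.

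Intersection complexes are normalized to restrict to the constant sheaf in degree $0$ on the smooth locus. Over a finite field they are pure of weight $0$.

\section{Notation and statement of the main results}
\label{sect:statements}

\subsection{Reminder on the monodromy character}
\label{ss:reminder}

Let $W$ be a product of Weyl groups of types $A$ and $B$. Its Hecke algebra $\cH$ over $\cA$ has the standard basis $(T_w)$, with $T_s^2=(q-1)T_s+q$ for simple reflections $s$, and the Kazhdan--Lusztig basis
\[
c_z \ = \ v^{-\ell(z)} \sum_{w \leq z} P_{w,z}(q)\, T_w
\]
of \cite{kl}. The $P_{w,z}$ have nonnegative coefficients, and the structure constants of the basis $(c_z)$ lie in $\cA_+$. For $\psi \in \Irr(W)$, let $\psi_v$ be the corresponding character of $\cH$.

Let $\{-,-\}$ be Lusztig's Fourier pairing on $\Irr(W)$, see \cite[Chapter 4]{lu}. It is symmetric, it vanishes on characters in different families, and in type $A$ it is the Kronecker delta. Define
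\[
\sF(\psi) := \sum_{\chi \in \Irr(W)} \{\chi,\psi\}\, \chi, \qquad
\tau(h) := \sum_{\psi \in \Irr(W)} \psi_v(h)\, \sF(\psi) \quad (h \in \cH).
\]
The map $\tau$ is a trace on $\cH$ with values in class functions on $W$. It is multiplicative with respect to products of Weyl groups. The following result is \cite[Corollary D]{bhl}. It was found independently in \cite{tr}, and in type $A$ it is due to \cite{an}.

\begin{thm}
\label{thm:IH}
For $z \in W$, the odd intersection cohomology of $\cY_z$ vanishes, and
\[
\sum_i \, [\IH^{2i}(\cY_z)]\, q^i \ = \ v^{\ell(z)}\, \tau(c_z).
\]
In particular, $\lan \tau(c_z),\chi \ran \in \cA_+$ for every $\chi \in \Irr(W)$. \qed
\end{thm}

\subsection{The conjecture}

From now on $W$ is of type $B_n$ unless we say otherwise. Its simple reflections are $s_0,\dots,s_{n-1}$, and $S_n=\lan s_1,\dots,s_{n-1} \ran$. Since $\tau$ depends only on $W$, types $B$ and $C$ need not be distinguished.

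The irreducible characters are labelled by bipartitions $(\xi;\eta)$ of $n$. The trivial character is $(n;\varnothing)$, and $(\varnothing;n)$ is the linear character which is $-1$ on $s_0$ and trivial on $S_n$. We identify $(\xi;\eta)$ with $s_\xi(X)s_\eta(Y)$. If $f$ is a character of type $B_m$ and $g$ is a character of $S_k$, then induction from the parabolic subgroup of type $B_m \times S_k$ sends $f \boxtimes g$ to $f \cdot g[X+Y]$. Define $\gamma^z_{\lambda,\mu} \in \cA$ by
\[
\tau(c_z) \ = \ \sum_{|\lambda|+|\mu|=n} \gamma^z_{\lambda,\mu}\; h_\lambda(X)h_\mu(Y).
\]
By Theorem \ref{thm:IH}, all exponents of $v$ in $\gamma^z_{\lambda,\mu}$ have the parity of $\ell(z)$. The conjecture of \cite{bhl} for Lusztig varieties of types $B$ and $C$ therefore reads as follows.

\begin{conj}
\label{conj:bhl}
We have $\gamma^z_{\lambda,\mu} \in \cL$ for all $z$, $\lambda$, $\mu$.
\end{conj}

\subsection{The Siegel cells}

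Let $w_I$ be the longest element of $S_n$. Let $\cJ$ be the set of $z \in W$ such that $c_z$ occurs in $c_x c_{w_I} c_y$ for some $x,y \in W$. Equivalently, $\cJ=\{z \mid z \leq_{LR} w_I\}$.

\begin{thm}
\label{thm:cells}
Let $z \in \cJ$.
\begin{enumerate}
\item We have $\gamma^z_{\lambda,\mu} \in \cA_+$ for every $(\lambda,\mu) \neq ((n),\varnothing)$.
\item We have $\gamma^z_{\lambda,\mu}(1) \geq 0$ for every $(\lambda,\mu)$.
\end{enumerate}
\end{thm}

\subsection{The Lagrangian Grassmannian}

For $0 \leq d \leq n$, let $\Omega_d \subset W$ be the set of signed permutations with exactly $d$ minus signs. These sets are the double cosets of $S_n$. Let $z_d$ be the longest element of $\Omega_d$.

For $b \in \Z$ and $d \geq 0$ put
\[
\Pi_d(b) \ := \ \prod_{i=1}^{d} \, [b+d+1-2i].
\]
Put $\Theta_0(b):=1$, and for $d \geq 1$ put
\begin{equation}
\label{eqn:theta}
\Theta_d(b) \ := \
\begin{cases}
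\Pi_d(b)/[d]! & \text{if $b-d$ is odd,} \\
[b]\, \Pi_{d-1}(b)/[d]! & \text{if $b-d$ is even.}
\end{cases}
\end{equation}
Note that $\Theta_d(-b)=(-1)^d\Theta_d(b)$. Finally, let $\varepsilon_0:=1$ and $\varepsilon_k:=v^k+v^{-k}$ for $k \geq 1$.

\begin{thm}
\label{thm:lagrangian}
\begin{enumerate}
\item We have
\[
\frac{\tau(c_{z_d})}{[n]!} \ = \
\begin{cases}
\displaystyle \sum_{\substack{a+b=n \\ a,b \geq 0}} \Theta_d(a-b+1)\; h_a(X)h_b(Y) & \text{if $d$ is even,} \\[5ex]
\displaystyle \sum_{\substack{a+b=n \\ a \geq b \geq 0}} \varepsilon_{a-b}\, \Theta_{d-1}(a-b)\; h_a(X)h_b(X) & \text{if $d$ is odd.}
\end{cases}
\]
All coefficients on the right-hand side lie in $\cA_+$.
\item Conjecture {\rm \ref{conj:bhl}} holds for $z_0,\dots,z_n$.
\item If $z$ is longest in $zS_n$ or in $S_nz$, then $\gamma^z_{\lambda,\mu} \in \cA_+$ for all $\lambda,\mu$.
\end{enumerate}
\end{thm}

\subsection{Coxeter elements}

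\begin{thm}
\label{thm:coxeter}
Conjecture {\rm \ref{conj:bhl}} holds whenever $z$ is a product of distinct simple reflections.
\end{thm}

\section{Hyperbolic localization and restriction}
\label{sect:restriction}

The results of this section are known, and we recall them in the form in which they will be used. Here $W$ is as in \S \ref{ss:reminder}, and $G$ is a split group with Weyl group $W$ over a finite field $\F_{q_0}$.

\subsection{Restriction of $\tau$}

Let $W_J$ be a standard parabolic subgroup, with Hecke algebra $\cH_J$ and associated maps $\sF_J$, $\tau_J$. Let $W^J$ be the set of minimal representatives of $W/W_J$. For $h \in \cH$ and $x \in W^J$, write
\[
h\, T_x \ = \ \sum_{x' \in W^J} T_{x'}\, h_{x',x} \qquad \text{with } h_{x',x} \in \cH_J.
\]

\begin{lem}
\label{lem:restriction}
\begin{enumerate}
\item For $h \in \cH_J$ we have $\tau(h)=\Ind_{W_J}^W \tau_J(h)$.
\item For $h \in \cH$ we have $\Res^W_{W_J} \tau(h)=\sum_{x \in W^J} \tau_J(h_{x,x})$.
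\end{enumerate}
\end{lem}

\begin{proof}
By \cite[Theorem 4.23]{lu}, $\{\chi,\psi\}$ is the scalar product of the almost character $R_\chi$ with the principal series character $\rho_\psi$. Harish-Chandra induction from the Levi subgroup sends $R_{\chi'}$ to $R_{\Ind \chi'}$, and Harish-Chandra restriction sends $\rho_\psi$ to $\rho_{\Res \psi}$. Hence $\{\Ind \chi',\psi\}=\{\chi',\Res \psi\}$. As the pairing is symmetric, $\sF$ commutes with both induction and restriction.

For $h \in \cH_J$ we have $\sum_\psi \psi_v(h)\psi=\Ind \sum_{\psi'} \psi'_v(h)\psi'$, which gives (1). For $h \in \cH$ we have
\[
\Res \sum_\psi \psi_v(h)\, \psi \ = \ \sum_{\psi'} (\Ind \psi')_v(h)\, \psi' \ = \ \sum_{x \in W^J} \sum_{\psi'} \psi'_v(h_{x,x})\, \psi',
\]
which gives (2).
\end{proof}

\subsection{Purity}

\begin{lem}
\label{lem:purity}
Let $M=\bigoplus_i M^i$ be a finite-dimensional graded vector space with an automorphism $\Fr$ whose eigenvalues on $M^i$ have absolute value $q_0^{i/2}$. Suppose that $a \in \Z[q]$ satisfies $\sum_i (-1)^i \tr(\Fr^r,M^i)=a(q_0^r)$ for all $r \geq 1$. Then $a \in \N[q]$.
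\end{lem}

\begin{proof}
The functions $r \mapsto \alpha^r$ are linearly independent, and no eigenvalue occurs in two different degrees. So the coefficient of $q^i$ in $a$ is the multiplicity of the eigenvalue $q_0^i$ on $M^{2i}$.
\end{proof}

The next statement is a special case of a theorem of Grojnowski and Haiman \cite{gh}.

\begin{prop}
\label{prop:hl}
For $z \in W$ and $x \in W^J$ we have $(c_z)_{x,x} \in \sum_{u \in W_J} \cA_+\, c_u$.
\end{prop}

\begin{proof}
Put $h=v^{\ell(z)}c_z$, and write $h_{x,x}=\sum_u a_u(q)\, v^{\ell(u)}c_u$ with $a_u \in \Z[q]$. Let $B \subset P=LU_P$ be the standard Borel subgroup and the standard parabolic subgroup of type $J$. We view the Hecke algebra at $q=q_0$ as the convolution algebra of invariant functions on pairs of rational flags.

The coefficient of $T_u$ in $h_{x,x}$ is the value of $hT_x$ at the pair $(x^{-1}B,uB)$, whose relative position is $xu$. This value is the sum of $h(x^{-1}B,B')$ over the points $B'$ of $uBx^{-1}B/B$. Since $x$ is minimal in $xW_J$, the latter variety is the orbit $U_P \cdot ux^{-1}B$.

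Choose a cocharacter of the centre of $L$ which has positive weights on $U_P$. One component of its fixed locus in $\cB$ is $Z=L \cdot x^{-1}B \cong L/(B \cap L)$. The attracting set of $Z$ is $P \cdot x^{-1}B$, and the fibres of its projection to $Z$ are the $U_P$-orbits. The function $h(x^{-1}B,-)$ is the trace function of the intersection complex of a Schubert variety for the Borel subgroup $x^{-1}Bx$, which contains $B \cap L$. It follows that $h_{x,x}$ is the trace function of the hyperbolic localization $\cK$ of this complex to $Z$.

The complex $\cK$ is $(B \cap L)$-equivariant, and it is pure of weight $0$ by \cite[Theorem 8]{br}. By \cite[\S 5.3--5.4]{bbd}, its class in the Grothendieck group is that of $\bigoplus_u \IC_u \otimes M_u$, where $M_u^i$ is pure of weight $i$. The same description holds over every finite extension of $\F_{q_0}$, so Lemma \ref{lem:purity} applies to $M_u$ and $a_u$.
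\end{proof}

\subsection{Power sums in type $A$}

The following lemma is a consequence of the study by Abreu and Nigro of the map from a Lusztig variety to projective space, see \cite{an,an2} and \cite[\S 10]{mc1}. We give a direct argument.

\begin{lem}
\label{lem:power-sum}
For $u \in S_k$ we have $\lan \tau(c_u),p_k \ran \in \cA_+$.
\end{lem}

\begin{proof}
Put $h=v^{\ell(u)}c_u$ and $a(q)=\lan \tau(h),p_k \ran \in \Z[q]$. This is the value of $\tau(h)$ at a $k$-cycle. If $g \in \mathrm{GL}_k(\F_{q_0})$ has irreducible characteristic polynomial, then $\rho_\psi(g)$ is the value of $\psi$ at a $k$-cycle. Hence $a(q_0)=\sum_{V_\bullet} h(V_\bullet,gV_\bullet)$, where the sum is over rational flags.

For any $g \in \mathrm{GL}_k(\F_{q_0})$ and any rational line $\Lambda$, let $N(g,\Lambda)$ be the sum of $h(V_\bullet,gV_\bullet)$ over the flags with $V_1=\Lambda$. We claim that $N$ is constant on the pairs for which $\Lambda$ is a cyclic line for $g$. Let $\varphi$ be an endomorphism with image in $\Lambda$ such that $1+\varphi$ is invertible. Then $1+\varphi$ stabilizes each flag with $V_1=\Lambda$, so $N((1+\varphi)g,\Lambda)=N(g,\Lambda)$. The line $\Lambda$ remains cyclic for $(1+\varphi)g$. As $\varphi$ varies, the characteristic polynomial of $(1+\varphi)g$ runs through all monic polynomials of degree $k$ with nonzero constant term. Cyclic pairs with the same characteristic polynomial are conjugate, so the claim follows.

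If the characteristic polynomial of $g$ is irreducible, every rational line is cyclic. Thus $a(q_0)=|\bP^{k-1}(\F_{q_0})| \cdot N(g,\Lambda)$ for every cyclic pair $(g,\Lambda)$, and likewise over all finite extensions.

Now $N$ is the trace function of the direct image of an intersection complex under the proper map $(g,V_\bullet) \mapsto (g,V_1)$. This direct image is pure of weight $0$, and hence pointwise pure on a dense open set. After enlarging $q_0$, choose a rational cyclic pair in this open set, and let $M$ be the stalk there. Lemma \ref{lem:purity}, applied to $M \otimes H^\bullet(\bP^{k-1})$, shows that $a \in \N[q]$.
\end{proof}

\subsection{The trace of a Coxeter element}

\begin{lem}
\label{lem:coxeter-trace}
Let $\cox$ be a Coxeter element of $W$. Then $\tau(T_\cox)$ is the class function $w \mapsto \det(q-w)$, where the determinant is taken on the reflection representation.
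\end{lem}

\begin{proof}
Let $r$ be the rank. We have $v^r c_\cox=\sum_J T_{\cox_J}$, where $J$ runs over the sets of simple reflections and $\cox_J$ is the corresponding subword. By \cite[Theorem A and Corollary C]{bhl}, $v^r\tau(c_\cox)$ is the graded character of the regular semisimple Hessenberg variety attached to the negative simple roots. This is the toric variety of Weyl chambers \cite{dps}. Its graded character is $\sum_J \Ind_{W_J}^W \det(q-\cdot)$, each determinant being taken on the reflection representation of $W_J$; see \cite{dl,st}. The lemma follows by induction on $r$, using Lemma \ref{lem:restriction}(1).
\end{proof}

\section{Positivity on the Siegel cells}
\label{sect:cells}

\subsection{Reminder on families}
\label{ss:families}

We return to type $B_n$. Put
\[
\psi_i:=(n-i\,;\,i) \quad (0 \leq i \leq n), \qquad
\phi_j:=((n-j,j)\,;\,\varnothing) \quad (0 \leq j \leq n/2),
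\]
so that $\psi_0=\phi_0$. We have $\Ind_{S_n}^W 1=\sum_i \psi_i$.

By \cite[Chapter 4]{lu}, the character $\psi_0$ forms a family by itself, and so does $\psi_{(n+1)/2}$ when $n$ is odd. These characters are fixed by $\sF$. For $1 \leq j \leq n/2$, the characters $\psi_j$, $\psi_{n+1-j}$, $\phi_j$ form a family. Their symbols have the entries $0$, $j$, $n+1-j$, and $\psi_j$ is the special one. On this family we have
\begin{equation}
\label{eqn:fourier}
\begin{aligned}
\sF(\psi_j) &= \tfrac12(\psi_j+\psi_{n+1-j}+\phi_j), \\
\sF(\psi_{n+1-j}) &= \tfrac12(\psi_j+\psi_{n+1-j}-\phi_j).
\end{aligned}
\end{equation}
Since $c_{w_I}$ acts nontrivially in the representation attached to each $\psi_i$, the two-sided cells of all these families lie in $\cJ$. This gives $|\cJ| \geq \sum_i (\dim \psi_i)^2=\binom{2n}{n}$.

\begin{lem}
\label{lem:support}
For $z \in \cJ$ there are $\alpha_i,\beta_j \in \cA_+$ such that
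\[
\tau(c_z) \ = \ \sum_{i=1}^n \alpha_i\, h_{n-i}(X)h_i(Y) \ + \sum_{0 \leq j \leq n/2} \beta_j\, s_{(n-j,j)}(X).
\]
\end{lem}

\begin{proof}
The element $c_{w_I}/[n]!$ is the projector onto the trivial representation of the Hecke algebra of $S_n$. So it acts by zero in every irreducible representation of $\cH$ other than those attached to the $\psi_i$. Hence $\tau(c_xc_{w_I}c_y)$ lies in the span of the $\psi_i$ and $\phi_j$.

On the other hand, $c_xc_{w_I}c_y$ is an $\cA_+$-combination of elements $c_{z'}$, and each $\tau(c_{z'})$ is an $\cA_+$-combination of irreducible characters by Theorem \ref{thm:IH}. No cancellation can occur, and the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:cells}}

Put $f=\tau(c_z)$, and let $\beta_j=0$ for $j>n/2$. By the Jacobi--Trudi formula, the only coefficients which can be nonzero are
\[
\gamma^z_{(n-i),(i)}=\alpha_i \quad (1 \leq i \leq n), \qquad
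\gamma^z_{(n-b,b),\varnothing}=\beta_b-\beta_{b+1} \quad (0 \leq b \leq n/2).
\]
The first ones lie in $\cA_+$.

Fix $b \geq 1$, and put $a=n-b$ and $k=a-b$. Consider the symmetric function
\[
g \ := \ e_2(X) \cdot \bigl(e_2[X+Y]\bigr)^{b-1} \cdot p_k[X+Y],
\]
where the last factor is omitted if $k=0$. We claim that
\begin{equation}
\label{eqn:key}
\lan f,g \ran \ = \ \beta_b-\beta_{b+1}.
\end{equation}
Since $g$ is divisible by $e_2(X)$, its Schur expansion involves only bipartitions $(\xi;\eta)$ in which $\xi$ has at least two rows. Among these, $f$ involves only those for which $\xi$ has exactly two rows and $\eta=\varnothing$. To compute $\lan f,g \ran$ we may therefore specialize $g$ to $Y=0$ and $X=(x_1,x_2)$. It becomes $(x_1x_2)^b(x_1^k+x_2^k)$ if $k \geq 1$, and $(x_1x_2)^b$ if $k=0$. This equals $s_{(a,b)}-s_{(a-1,b+1)}$ if $k \geq 2$, and $s_{(a,b)}$ if $k \leq 1$. This proves \eqref{eqn:key}.

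Let $W_J$ be the standard parabolic subgroup of type $B_2 \times (S_2)^{b-1} \times S_k$. Then $g$ is induced from the virtual character
\[
g_J \ := \ ((1,1);\varnothing) \boxtimes \mathrm{sgn} \boxtimes \cdots \boxtimes \mathrm{sgn} \boxtimes p_k
\]
of $W_J$. For $u \in W_J$, the scalar product $\lan \tau_J(c_u),g_J \ran$ is a product of one term for each factor of $W_J$. These terms lie in $\cA_+$, by Lemma \ref{lem:power-sum} for the factor $S_k$ and by Theorem \ref{thm:IH} for the others. Frobenius reciprocity, Lemma \ref{lem:restriction}(2) and Proposition \ref{prop:hl} now give
\[
\beta_b-\beta_{b+1} \ = \ \sum_{x \in W^J} \bigl\lan \tau_J\bigl((c_z)_{x,x}\bigr),\, g_J \bigr\ran \ \in \ \cA_+.
\]
This proves (1).

For (2) it remains to treat $\beta_0-\beta_1$. Let $\cox$ be a Coxeter element of $W$, that is, a negative $n$-cycle. Among the $\psi_i$ and $\phi_j$, only $\psi_0$, $\psi_n$ and $\phi_1$ can be nonzero at $\cox$, and their values there are $1$, $-1$ and $-1$. Hence
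\[
\beta_0-\beta_1 \ = \ \alpha_n+f(\cox).
\]
Now specialize to $v=1$. Since the Fourier pairing is symmetric, the value of $\tau(T_w)$ at $\cox$ equals the value of $\tau(T_\cox)$ at $w$. By Lemma \ref{lem:coxeter-trace} this is $\det(1-w)$. Therefore
\[
f(\cox)|_{v=1} \ = \ \sum_{w \leq z} P_{w,z}(1)\, \det(1-w).
\]
Each $w$ is a real orthogonal transformation, so $\det(1-w) \geq 0$. This proves (2). \qed

\section{The Lagrangian Grassmannian}
\label{sect:lagrangian}

\subsection{The Siegel Hecke algebra}

In this section we extend scalars to $\Q(v)$. Let $e=c_{w_I}/[n]!$. The algebra $e\cH e$ has unit $e$, and has the basis
\[
E_d \ := \ \frac{1}{v^{\ell(w_I)}\,[n]!} \sum_{w \in \Omega_d} T_w \qquad (0 \leq d \leq n).
\]
For $q$ a prime power, $E_d$ is the distance $d$ operator of the dual polar graph. The vertices of this graph are the Lagrangian subspaces of $\F_q^{2n}$, and two vertices are at distance $d$ when their intersection has dimension $n-d$. We have
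\[
\ell(z_d)-\ell(w_I) \ = \ D_d \ := \ dn-\tbinom{d}{2}.
\]

We use the following facts from \cite[Theorem 9.4.3]{bcn}. Let two vertices be at distance $d$. Among the neighbours of one of them, the numbers at distance $d-1$, $d$ and $d+1$ from the other are
\begin{equation}
\label{eqn:intersection}
\frac{q^d-1}{q-1}, \qquad q^d-1, \qquad \frac{q^{n+1}-q^{d+1}}{q-1}.
\end{equation}
Moreover, the eigenvalues of
\[
\mathsf{B} \ := \ v^{-n}(E_0+E_1)
\]
are the $[n+1-2i]$ for $0 \leq i \leq n$. The eigenvalue $[n+1-2i]$ belongs to $\psi_i$, as one sees at $q=1$, where $E_1$ is the adjacency operator of the $n$-cube.

The element $eT_{s_0}e$ is a multiple of $E_1$. Applying the character $T_w \mapsto q^{\ell(w)}$ shows that $eT_{s_0}e=E_1/(v^{n-1}[n])$. It follows that $\mathsf{B}=[n]\,ec_{s_0}e-[n-1]\,e$. In particular $\mathsf{B}$ is invariant under the bar involution.

\subsection{The Kazhdan--Lusztig elements}

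The Kazhdan--Lusztig polynomials of the Lagrangian Grassmannian were determined by Boe \cite{bo}, and the expressions \eqref{eqn:theta} are values of the $\imath$-divided powers of \cite{bw,bew}. We give a direct proof of what we need.

\begin{prop}
\label{prop:eigenvalues}
We have $(\psi_i)_v(c_{z_d})=[n]!\,\Theta_d(n+1-2i)$ for $0 \leq i \leq n$. All other irreducible characters of $\cH$ vanish on $c_{z_d}$.
\end{prop}

\begin{proof}
For $a \geq 0$, let $g_a(s)$ be the Gaussian binomial coefficient $\binom{a+s}{a}$ in the variable $q^2$ if $s \geq 0$, and let $g_a(s)=0$ if $s<0$. For $a \geq 1$ we have the two Pascal rules
\begin{equation}
\label{eqn:pascal}
g_a(s) \ = \ g_{a-1}(s)+q^{2a}g_a(s-1) \ = \ q^{2s}g_{a-1}(s)+g_a(s-1).
\end{equation}
For $k \geq 0$ and $l \in \Z$ put
\[
f_k(l) \ := \ g_{\lceil k/2 \rceil}\bigl(\lfloor (l-k)/2 \rfloor\bigr).
\]
We identify a function $f$ on $\{0,\dots,n\}$ with $\sum_l f(l)E_{n-l}$, and we put $C_d:=v^{-D_d}f_{n-d}$. In particular $C_0=e$.

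By \eqref{eqn:intersection}, multiplication by $(q-1)(E_0+E_1)$ sends $f$ to the function $l \mapsto q^n(\partial f)(l)-f(l+1)$, where
\[
(\partial f)(l) \ := \ q^{-l}\bigl(f(l+1)+(q-1)f(l)-qf(l-1)\bigr)+qf(l-1).
\]
Let $k \geq 1$, and put $a=\lceil k/2 \rceil$ and $s=\lfloor (l-k+1)/2 \rfloor$. Then $f_k(l+1)=g_a(s)$ and $f_k(l-1)=g_a(s-1)$. The value $f_k(l)$ is the first of these if $l-k$ is even, and the second if $l-k$ is odd. In both cases we find
\begin{align*}
(\partial f_k)(l) \ &= \ q^{1-k-2s}\bigl(g_a(s)-g_a(s-1)\bigr)+qg_a(s-1) \\
&= \ q^{1-k}g_{a-1}(s)+qg_a(s-1).
\end{align*}
Let $\delta=0$ if $k$ is even and $\delta=1$ if $k$ is odd. The first rule in \eqref{eqn:pascal} now gives
\[
f_k(l+1)=f_{k-1}(l)+\delta\, q^{k+1}f_{k+1}(l), \qquad
\partial f_k=q^{1-k}f_{k-1}+\delta\, qf_{k+1}.
\]
Consequently
\[
(q-1)(E_0+E_1)f_k \ = \ (q^{n-k+1}-1)f_{k-1}+\delta\,(q^{n+1}-q^{k+1})f_{k+1}.
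\]
Since $D_{d+1}-D_d=n-d$, this says that for $0 \leq d<n$ we have
\begin{equation}
\label{eqn:recursion}
\mathsf{B}\,C_d \ = \
\begin{cases}
[d+1]\,C_{d+1} & \text{if $n-d$ is even,} \\
[d+1]\,C_{d+1}+[d]\,C_{d-1} & \text{if $n-d$ is odd.}
\end{cases}
\end{equation}
By induction, every $C_d$ is bar-invariant.

We have $f_k(l)=0$ for $l<k$, and $f_k(k)=1$. Let $l=k+r$ with $r \geq 1$. The degree of $f_k(l)$ in $v$ is $0$ if $r=1$, and is at most $(k+1)r$ in general. In either case it is strictly less than $kr+\binom{r+1}{2}=D_{n-k}-D_{n-l}$. Thus $[n]!\,C_d$ satisfies the conditions which characterize $c_{z_d}$, and we conclude that
\[
c_{z_d} \ = \ [n]!\,C_d.
\]

The idempotent $e$ has rank one in the representation attached to each $\psi_i$, and is zero in all others. So it remains to check that, for $b \equiv n+1 \pmod 2$, the elements $\Theta_d(b)$ satisfy \eqref{eqn:recursion} with $\mathsf{B}$ replaced by $[b]$. For $n-d$ even, and for $d=0$, this is immediate from \eqref{eqn:theta}. In the remaining case it follows from
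\[
\bigl([b]^2-[d]^2\bigr)\,\Pi_{d-1}(b) \ = \ [b+d][b-d]\,\Pi_{d-1}(b) \ = \ \Pi_{d+1}(b). \qedhere
\]
\end{proof}

\begin{rmk}
The proof shows that $P_{z_{d-2},z_d}=g_{\lceil (n-d)/2 \rceil}(1)$, which is not $1$ for $2 \leq d \leq n-1$. So the Schubert varieties of these elements are not rationally smooth.
\end{rmk}

\subsection{Two lemmas on $\Theta$}

\begin{lem}
\label{lem:theta-lefschetz}
For $d,k \geq 0$ we have $\Theta_d(k) \in \cL$. If $d>k$, then $\Theta_d(k)=0$.
\end{lem}

\begin{proof}
The case $d=0$ is trivial. If $d>k$, the numerator in \eqref{eqn:theta} contains the factor $[0]$. For $k \geq 1$ we have $\Theta_k(k)=\Theta_{k-1}(k)$. So we may assume that $1 \leq d \leq k-1$.

Apply Proposition \ref{prop:eigenvalues} in rank $k-1$, with $i=0$. It shows that $v^{D_d}\Theta_d(k)$ is the intersection cohomology Poincar\'e polynomial of a Schubert variety of dimension $D_d$ in the Lagrangian Grassmannian. The claim follows from the hard Lefschetz theorem \cite{bbd}.
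\end{proof}

\begin{lem}
\label{lem:difference}
For $d$ odd and $k \geq 1$ we have
\[
\Theta_d(k+1)-\Theta_d(k-1) \ = \ \varepsilon_k\, \Theta_{d-1}(k).
\]
\end{lem}

\begin{proof}
For $d=1$ this is the identity $[k+1]-[k-1]=\varepsilon_k$. Let $d \geq 3$. If $k$ is odd, then $[d]!$ times the left-hand side equals
\[
\Pi_{d-1}(k)\,\bigl([k+d]-[k-d]\bigr) \ = \ [d]\,\varepsilon_k\, \Pi_{d-1}(k).
\]
If $k$ is even, it equals
\[
\Pi_{d-2}(k)\,\bigl([k+1][k+d-1]-[k-1][k-d+1]\bigr) \ = \ [d]\,[2k]\,\Pi_{d-2}(k),
\]
and $[2k]=\varepsilon_k[k]$. In both cases we obtain $[d]!\,\varepsilon_k\Theta_{d-1}(k)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:lagrangian}}

(1) By Proposition \ref{prop:eigenvalues},
\[
\tau(c_{z_d})/[n]! \ = \ \sum_{i=0}^n \Theta_d(n+1-2i)\, \sF(\psi_i).
\]
The characters $\psi_j$ and $\psi_{n+1-j}$ correspond to opposite arguments of $\Theta_d$. If $d$ is even, their coefficients are equal, and \eqref{eqn:fourier} shows that the sum is $\sum_i \Theta_d(n+1-2i)\psi_i$. This is the first formula.

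If $d$ is odd, their coefficients are opposite, and $\Theta_d(0)=0$. By \eqref{eqn:fourier} the sum is
\[
\sum_{0 \leq j \leq n/2} \Theta_d(n+1-2j)\, s_{(n-j,j)}(X).
\]
We expand it by the Jacobi--Trudi formula. For $a>b$ and $k=a-b$, the coefficient of $h_a(X)h_b(X)$ is $\Theta_d(k+1)-\Theta_d(k-1)$, and Lemma \ref{lem:difference} applies. For $a=b$ the coefficient is $\Theta_d(1)$. This equals $\Theta_{d-1}(0)$, since both are $1$ for $d=1$ and both vanish for $d \geq 3$. This proves the second formula. The coefficients lie in $\cA_+$ by Lemma \ref{lem:theta-lefschetz}.

(2) For $d$ even, the coefficients of $\tau(c_{z_d})$ are the $[n]!\,\Theta_d(|a-b+1|)$, which lie in $\cL$ by Lemma \ref{lem:theta-lefschetz}. For $d$ odd, they are the $[n]!\,\varepsilon_k\Theta_{d-1}(k)$ with $0 \leq k \leq n$. For $k \geq 1$ we have
\[
[n]!\,\varepsilon_k \ = \ [2k] \prod_{1 \leq i \leq n,\ i \neq k} [i] \ \in \ \cL,
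\]
and for $k=0$ we have $[n]!\,\varepsilon_0=[n]! \in \cL$. So these coefficients lie in $\cL$ as well.

(3) Suppose that $z$ is longest in $zS_n$; the other case is symmetric. Then $c_zc_{w_I}=[n]!\,c_z$. As $\tau$ is a trace, we get $\tau(c_z)=\tau(c_{w_I}c_z)/[n]!$. The product $c_{w_I}c_z$ lies in $e\cH e$, which has the basis $(c_{z_d})$. Thus $c_{w_I}c_z=\sum_d \mu_d\, c_{z_d}$ with $\mu_d \in \cA_+$, and
\[
\tau(c_z) \ = \ \sum_{d=0}^n \mu_d\, \frac{\tau(c_{z_d})}{[n]!}.
\]
The claim follows from (1). \qed

\begin{rmk}
The variety $\cY_{z_d}$ is a flag bundle over the corresponding Lusztig variety in the Lagrangian Grassmannian, and $\tau(c_{z_d})/[n]!$ is the normalized character of the latter. So (1) also proves, for this Grassmannian, the extension of positivity to partial flag varieties proposed in \cite{bhl}. Unimodality does not extend: for $d=1$ the coefficient of $h_n(X)$ is $v^n+v^{-n}$.
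\end{rmk}

\section{Coxeter elements}
\label{sect:coxeter}

\subsection{Generating series}

We work in the degree completion of the ring of symmetric functions. Put
\begin{gather*}
H^{\pm}:=\sum_{k \geq 0} v^{\pm k}h_k, \qquad A_0:=1-\sum_{k \geq 2}[k-1]\,h_k, \\
A_1:=\sum_{k \geq 1}[k]\,h_k, \qquad A_2:=\sum_{k \geq 0}[k+1]\,h_k.
\end{gather*}
Comparing coefficients gives
\begin{equation}
\label{eqn:HA}
H^{\pm}=A_0+v^{\pm1}A_1, \qquad A_2=A_0+[2]A_1.
\end{equation}

Let $U^A$ be the sum over $k \geq 1$ of $\tau(c_\cox)$, for $\cox$ a Coxeter element of $S_k$. Let $U^B$ be the analogous sum over the groups of type $B_m$ with $m \geq 0$. The next lemma restates the formulas of \cite{dl,st}. It shows in particular that the choice of Coxeter element is irrelevant.

\begin{lem}
\label{lem:series}
We have $U^A=A_1/A_0$ and $U^B=H^+(X)H^-(X)/A_0[X+Y]$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:coxeter-trace}, the series $\sum v^{-\ell(\cox)}\tau(T_\cox)$ is $H^+(X)/H^-(Y)$ in type $B$. In type $A$ it is $(H^+/H^--1)/(v-v^{-1})=A_1/H^-$.

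In the expansion $c_\cox=v^{-\ell(\cox)}\sum_J T_{\cox_J}$, each simple reflection omitted from $J$ contributes a factor $v^{-1}$ and begins a new block of type $A$. By Lemma \ref{lem:restriction}(1) we obtain
\[
U^A=\frac{A_1/H^-}{1-v^{-1}A_1/H^-}, \qquad
U^B=\frac{H^+(X)/H^-(Y)}{\bigl(1-v^{-1}A_1/H^-\bigr)[X+Y]}.
\]
It remains to use $H^--v^{-1}A_1=A_0$ and $H^-[X+Y]=H^-(X)H^-(Y)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:coxeter}}

Let $\mathcal{P}$ be the set of series whose coefficients in the basis $h_\lambda(X)h_\mu(Y)$ all lie in $\cL$. It is closed under products and convergent sums. It contains the series $A_1$, $A_2$ and $1/A_0$, evaluated at $X$, at $Y$ or at $X+Y$. In particular $U^A[X+Y] \in \mathcal{P}$.

The factor $H^+(X)H^-(X)$ of $U^B$ does not lie in $\mathcal{P}$, so we regroup the terms. By \eqref{eqn:HA},
\[
H^+H^- \ = \ A_0^2+[2]A_0A_1+A_1^2 \ = \ A_0A_2+A_1^2.
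\]
Next, substitute \eqref{eqn:HA} in $H^\pm[X+Y]=H^\pm(X)H^\pm(Y)$, and use $v^{\pm2}=[2]v^{\pm1}-1$. Comparing the two resulting identities gives
\[
A_0[X+Y] \ = \ A_0(X)A_0(Y)-A_1(X)A_1(Y).
\]
Lemma \ref{lem:series} therefore becomes
\[
U^B \ = \ \Bigl(A_2(X)+\frac{A_1(X)^2}{A_0(X)}\Bigr) \cdot \frac{1}{A_0(Y)} \cdot \sum_{r \geq 0} \Bigl(\frac{A_1(X)A_1(Y)}{A_0(X)A_0(Y)}\Bigr)^r .
\]
Each of the three factors lies in $\mathcal{P}$, and hence so does $U^B$.

A product $z$ of distinct simple reflections is a Coxeter element of a standard parabolic subgroup. By Lemma \ref{lem:restriction}(1), $\tau(c_z)$ is a product of one homogeneous component of $U^B$ and some homogeneous components of $U^A[X+Y]$. So it lies in $\mathcal{P}$. \qed

\section{Example: $n=3$}
\label{sect:example}

In rank $3$, Theorem \ref{thm:lagrangian} gives
\begin{align*}
\tau(c_{z_0})/[3]! \ &= \ h_3(X)+h_2(X)h_1(Y)+h_1(X)h_2(Y)+h_3(Y), \\
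\tau(c_{z_1})/[3]! \ &= \ (v^3+v^{-3})\,h_3(X)+[2]\,h_2(X)h_1(X), \\
\tau(c_{z_2})/[3]! \ &= \ ([6]+[2])\,h_3(X)+[2]\,h_2(X)h_1(Y)+[2]\,h_3(Y), \\
\tau(c_{z_3})/[3]! \ &= \ ([7]+[1])\,h_3(X).
\end{align*}
The first line is the permutation character on the eight Lagrangian subspaces fixed by $s$, and the last is the cohomology of the whole Lagrangian Grassmannian. The third line is the first case which is not rationally smooth: here $P_{z_0,z_2}=1+q^2$. In the second line the coefficient of $h_3(X)$ is not unimodal, but multiplying it by $[3]!$ gives $[2][6]=[7]+[5]$, which is.

\begin{thebibliography}{BCN}

\bibitem[AN1]{an} A.~Abreu, A.~Nigro, \emph{Parabolic Lusztig varieties and chromatic symmetric functions}, arXiv:2212.13497.

\bibitem[AN2]{an2} A.~Abreu, A.~Nigro, \emph{Splitting the cohomology of Hessenberg varieties and $e$-positivity of chromatic symmetric functions}, arXiv:2304.10644.

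\bibitem[BW]{bw} H.~Bao, W.~Wang, \emph{A new approach to Kazhdan--Lusztig theory of type $B$ via quantum symmetric pairs}, Ast\'erisque \textbf{402} (2018).

\bibitem[BBD]{bbd} A.~Be{\u\i}linson, J.~Bernstein, P.~Deligne, \emph{Faisceaux pervers}, Ast\'erisque \textbf{100} (1982).

\bibitem[BeW]{bew} C.~Berman, W.~Wang, \emph{Formulae of $\imath$-divided powers in $U_q(\mathfrak{sl}_2)$}, J. Pure Appl. Algebra \textbf{222} (2018).

\bibitem[Bo]{bo} B.~Boe, \emph{Kazhdan--Lusztig polynomials for Hermitian symmetric spaces}, Trans. Amer. Math. Soc. \textbf{309} (1988).

\bibitem[Br]{br} T.~Braden, \emph{Hyperbolic localization of intersection cohomology}, Transform. Groups \textbf{8} (2003).

\bibitem[BHL]{bhl} P.~Brosnan, J.~Hong, D.~Lee, \emph{Hessenberg character}, arXiv:2611.06852.

\bibitem[BCN]{bcn} A.~Brouwer, A.~Cohen, A.~Neumaier, \emph{Distance-regular graphs}, Springer, 1989.

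\bibitem[DPS]{dps} F.~De Mari, C.~Procesi, M.~Shayman, \emph{Hessenberg varieties}, Trans. Amer. Math. Soc. \textbf{332} (1992).

\bibitem[DL]{dl} I.~Dolgachev, V.~Lunts, \emph{A character formula for the representation of a Weyl group in the cohomology of the associated toric variety}, J. Algebra \textbf{168} (1994).

\bibitem[GH]{gh} I.~Grojnowski, M.~Haiman, \emph{Affine Hecke algebras and positivity of LLT and Macdonald polynomials}, preprint, 2007.

\bibitem[Ha]{ha} M.~Haiman, \emph{Hecke algebra characters and immanant conjectures}, J. Amer. Math. Soc. \textbf{6} (1993).

\bibitem[Hi]{hi} T.~Hikita, \emph{A proof of the Stanley--Stembridge conjecture}, arXiv:2410.12758.

\bibitem[Hk]{hk} \emph{A proof of Haiman's conjecture for hook shapes}, arXiv:2612.11330.

\bibitem[KL]{kl} D.~Kazhdan, G.~Lusztig, \emph{Representations of Coxeter groups and Hecke algebras}, Invent. Math. \textbf{53} (1979).

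\bibitem[Lu]{lu} G.~Lusztig, \emph{Characters of reductive groups over a finite field}, Ann. of Math. Stud. \textbf{107}, Princeton University Press, 1984.

\bibitem[M1]{mc1} K.~McNulty, \emph{Hook monomial immanants are Kazhdan--Lusztig positive}, arXiv:2610.39021.

\bibitem[M2]{mc2} K.~McNulty, \emph{Haiman's conjecture for $n \leq 10$: Kazhdan--Lusztig positivity of monomial immanants}, arXiv:2610.41555.

\bibitem[St]{st} J.~Stembridge, \emph{Some permutation representations of Weyl groups associated with the cohomology of toric varieties}, Adv. Math. \textbf{106} (1994).

\bibitem[Tr]{tr} M.-T.~Q.~Trinh, \emph{Haiman's conjecture and Springer's representations}, arXiv:2605.20131.

\end{thebibliography}

\end{document}
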